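\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dvr}{div}
\newcommand{\LND}{L^{2}_{\dvr}(\Omega)}
\newcommand{\WND}{W^{1,2}_{0,\dvr}(\Omega)}
\newcommand{\W}{W^{1,2}(\Omega)}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short existence proof for a model of magnetic fluids]{A short proof of global existence of weak solutions to a diffuse interface model for magnetic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
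Kalousek, Mitra and Schl\"omerkemper proved that a Navier--Stokes--Cahn--Hilliard system coupled with a gradient flow for the magnetization has global weak solutions. We give a short, self-contained proof of their theorem. The system is approximated by an ordinary differential equation that obeys the exact energy law, and strong convergence of the gradient of the magnetization follows from one choice of test function. No time discretization, fixed point argument or elliptic regularity is needed, and the proof applies to every bounded Lipschitz domain.
\end{abstract}

\maketitle

\noindent{\bf Key words}. Cahn--Hilliard equations, diffuse interface model, Galerkin method, magnetization, Navier--Stokes equations, weak solution.

\smallskip
\noindent{\bf AMS subject classifications}. Primary: 35Q35. Secondary: 35D30, 76D05, 76T99.

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain filled with two partially miscible, incompressible magnetic fluids. For $T>0$ put $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. The mixture is described by its velocity $v:Q_T\to\R^d$, its magnetization $M:Q_T\to\R^3$ and three scalar fields: the pressure $p$, the order parameter $\phi$ and the chemical potential $\mu$. Given constants $\nu,\alpha,\eta>0$, we abbreviate
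\[
e(M)=\frac{|\nabla M|^2}{2}+\frac{(|M|^2-1)^2}{4\alpha^2},\qquad
g(M)=\frac{(|M|^2-1)M}{\alpha^2},\qquad
f(\phi)=\frac{(\phi^2-1)\phi}{\eta}.
\]
The model derived by Kalousek, Mitra and Schl\"omerkemper \cite{KMS} is
\begin{equation}\label{system}
\begin{aligned}
\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=\mu\nabla\phi+H\nabla M,\qquad \dvr v=0&&\text{in }Q_T,\\
\partial_tM+(v\cdot\nabla)M&=-H&&\text{in }Q_T,\\
\partial_t\phi+v\cdot\nabla\phi&=\Delta\mu&&\text{in }Q_T,\\
H&=-\dvr(\xi(\phi)\nabla M)+\xi(\phi)g(M)&&\text{in }Q_T,\\
\mu&=-\eta\Delta\phi+f(\phi)+\xi'(\phi)e(M)&&\text{in }Q_T,\\
v=0,\quad\partial_nM&=0,\quad\partial_n\phi=\partial_n\mu=0&&\text{on }\Sigma_T,\\
(v,M,\phi)(\cdot,0)&=(v_0,M_0,\phi_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $(H\nabla M)_i=H\cdot\partial_iM$, and the exchange coefficient $\xi$ is a given function subject to \eqref{xi} below. Our purpose is to give a simple proof of the main result of \cite{KMS}, the global existence of weak solutions to \eqref{system}.

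Section~\ref{sec:result} contains the statement, Theorem~\ref{thm:main}, and an outline of the argument. Approximate solutions are constructed in Section~\ref{sec:galerkin}, and the limit is taken in Section~\ref{sec:proof}. Section~\ref{sec:comments} has two remarks on the hypotheses. Three elementary lemmas are proved in the appendix.

We close the introduction with the related literature. For the system without magnetization see \cite{Boyer,Abels}. The only proof for \eqref{system} that we know of is the one in \cite{KMS}, which was extended to unmatched densities and singular potentials in \cite{KMS2}. Like \cite{ADG}, it uses an implicit time discretization. The discrete energy inequality comes from a convex splitting, and each time step is solved by combining monotone operator theory, $W^{2,p}$ estimates and the Leray--Schauder theorem. The limit is then taken in piecewise constant, shifted and piecewise affine interpolants. For a different two-phase ferrofluid model, Lanthaler and Weber \cite{LW} construct weak solutions through three consecutive Galerkin limits.

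The techniques we use are known. Taking the chemical potential in the same Galerkin space as the order parameter is classical, see \cite{EG}. Emmrich and Lasarzik \cite{EL} discretize the velocity and the director of a liquid crystal simultaneously in this manner, using eigenfunctions of elliptic operators, and theirs is the closest scheme to ours. The compactness argument in time goes back to Hopf \cite{Hopf}. It was recognized in \cite{KMS} that strong convergence of $\nabla M$ is the central point and follows from monotonicity. We obtain it from an elliptic identity, as is done for the strain in Cahn--Hilliard systems with elasticity \cite{Garcke}. As in \cite{KMS}, the initial data are recovered from the energy inequality. The cut-off test functions in Section~\ref{sec:onesided} come from the theory of renormalized solutions \cite{BGDM}. No result of these papers is used in the proof.

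\section{Functional setting, the existence theorem and ideas of the proof}\label{sec:result}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $(a,b)=\int_\Omega a\cdot b$ whenever $a\cdot b$ is integrable. The same symbols serve for spaces of scalar and of vector valued functions. The spaces $\LND$ and $\WND$ are the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2(\Omega)$ and in $\W$, and $C_w$ stands for weakly continuous functions. We set
\[
V(\Omega)=\WND\cap W^{2,2}(\Omega),\qquad X=\LND\times W^{1,2}(\Omega;\R^3)\times\W,
\]
and denote elements of $X$ by $z=(v,M,\phi)$. On a bounded Lipschitz domain in dimension $d\leq3$, the embeddings $W^{2,2}\subset L^\infty$ and $W^{1,2}\subset L^6$ are continuous, and the embeddings $W^{1,2}\subset L^4$ and $L^2\subset W^{-1,2}=(W^{1,2}_0)'$ are compact.

The assumptions on $\xi$ are those of \cite{KMS}: for some constants $c_1,c_2,c_3>0$,
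\begin{equation}\label{xi}
\xi\in C^1(\R),\qquad c_1\leq\xi\leq c_2,\qquad \xi'\leq c_3 .
\end{equation}
The notion of solution is also taken from there.

\begin{mydef}\label{def:weak}
Let $z_0=(v_0,M_0,\phi_0)\in X$. A weak solution to \eqref{system} is a quadruple with
\begin{equation}\label{regularity}
\begin{aligned}
v&\in C_w([0,T];\LND)\cap L^2(0,T;\WND),\\
M&\in C_w([0,T];\W)\cap W^{1,2}(0,T;L^{3/2}(\Omega)),\\
\phi&\in C_w([0,T];\W)\cap C([0,T];L^2(\Omega)),\\
\mu&\in L^2(0,T;\W)
\end{aligned}
\end{equation}
and the following two properties. First, with $H=-\dvr(\xi(\phi)\nabla M)+\xi(\phi)g(M)$, the identities
\begin{equation}\label{weakform}
\begin{aligned}
(v(t),\psi_1(t))-(v_0,\psi_1(0))&=\int_0^t\Big[(v,\partial_t\psi_1)-\nu(\nabla v,\nabla\psi_1)\\
&\qquad\qquad+\big(H\nabla M-\phi\nabla\mu-(v\cdot\nabla)v,\psi_1\big)\Big],\\
(M(t),\psi_2(t))-(M_0,\psi_2(0))&=\int_0^t\Big[(M,\partial_t\psi_2)-(\xi(\phi)\nabla M,\nabla\psi_2)\\
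&\qquad\qquad-\big((v\cdot\nabla)M+\xi(\phi)g(M),\psi_2\big)\Big],\\
(\phi(t),\psi_3(t))-(\phi_0,\psi_3(0))&=\int_0^t\Big[(\phi,\partial_t\psi_3)-(v\cdot\nabla\phi,\psi_3)-(\nabla\mu,\nabla\psi_3)\Big],\\
\int_0^t\Big[(\mu,\psi_3)-\eta(\nabla\phi,\nabla\psi_3)\Big]&=\int_0^t\big(f(\phi)+\xi'(\phi)e(M),\psi_3\big)
\end{aligned}
\end{equation}
hold whenever $t\in(0,T)$, $\psi_1\in C^1_c([0,T);V(\Omega))$, $\psi_2\in C^1_c([0,T);\W)$ and $\psi_3\in C^1_c([0,T);\W\cap L^\infty(\Omega))$. Second, $z=(v,M,\phi)$ satisfies
\begin{equation}\label{initial}
\lim_{t\to0+}\|z(t)-z_0\|_X=0 .
\end{equation}
\end{mydef}

The total energy of a state $z\in X$ is
\[
E(z)=\int_\Omega\Big(\frac{|v|^2}{2}+\xi(\phi)e(M)+\frac\eta2|\nabla\phi|^2+\frac{(\phi^2-1)^2}{4\eta}\Big).
\]
Since $s^2+|s^3-s|\leq C(1+(s^2-1)^2)$ for $s\in\R$, we have
\begin{equation}\label{coercive}
\|z\|_X^2+\|e(M)\|_1+\|f(\phi)\|_1\leq C\big(1+E(z)\big),
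\end{equation}
where $C$ depends only on $c_1$, $\alpha$, $\eta$ and $|\Omega|$.

\begin{thm}\label{thm:main}
Assume \eqref{xi}, and let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. For every $T>0$ and every $z_0\in X$, system \eqref{system} has a weak solution in the sense of Definition~\ref{def:weak}. For this solution $H\in L^2(Q_T)$, $\xi'(\phi)e(M)\in L^1(Q_T)$ and
\begin{equation}\label{energy}
E(z(t))+\int_0^t\big(\nu\|\nabla v\|_2^2+\|H\|_2^2+\|\nabla\mu\|_2^2\big)\leq E(z(0))\qquad\text{for all }t\in[0,T].
\end{equation}
\end{thm}

This contains the main theorem of \cite{KMS}, where $\Omega$ is of class $C^{1,1}$.

\medskip
\noindent\textbf{Ideas of proof.}
We treat $H$ as an unknown, on the same footing as $\mu$, and look for $M,H,\phi,\mu$ among the polynomials in $x$ of degree at most $n$. Every test function in the formal derivation of the energy law is then admissible, so the resulting ordinary differential equation has global solutions. We never use a projection or a second derivative of $M$ or $\phi$, which is why no special basis is needed.

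The delicate terms in the limit are $H\nabla M$ and $\xi'(\phi)e(M)$. Both call for strong convergence of $\nabla M$. Testing the equation for $H$ with $M$ gives
\[
\int_{Q_T}\xi(\phi)|\nabla M|^2=\int_{Q_T}\big(H-\xi(\phi)g(M)\big)\cdot M .
\]
The right hand side passes to the limit, because $H$ converges weakly and $M$ strongly. So the weighted norms of $\nabla M$ converge, and weak convergence becomes strong.

The last condition in \eqref{xi} bounds $\xi'$ only from above. In \cite{KMS} it is used as a bound on $|\xi'|$, when the difference quotients of $\xi$ are estimated in $L^\infty$. We prove the theorem under \eqref{xi} as written. A reader who is content with bounded $\xi'$ may skip Section~\ref{sec:onesided} and take $\xi_n=\xi$ throughout.

\section{Existence of solutions to a finite dimensional model}\label{sec:galerkin}

We work with the following form of \eqref{system}, in which the test function $w=(w_1,w_2,w_3)$ does not depend on time:
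\begin{subequations}\label{mixed}
\begin{align}
\tfrac{d}{dt}(v,w_1)&=\big(H\nabla M-\phi\nabla\mu-(v\cdot\nabla)v,w_1\big)-\nu(\nabla v,\nabla w_1),\label{eq:v}\\
\tfrac{d}{dt}(M,w_2)&=-\big((v\cdot\nabla)M+H,w_2\big),\label{eq:M}\\
\tfrac{d}{dt}(\phi,w_3)&=-(v\cdot\nabla\phi,w_3)-(\nabla\mu,\nabla w_3),\label{eq:phi}\\
(H,w_2)&=(\xi(\phi)\nabla M,\nabla w_2)+(\xi(\phi)g(M),w_2),\label{eq:H}\\
(\mu,w_3)&=\eta(\nabla\phi,\nabla w_3)+\big(f(\phi)+\xi'(\phi)e(M),w_3\big).\label{eq:mu}
\end{align}
\end{subequations}
The first three equations are understood after integration over $(0,t)$, for every $t\in[0,T]$. The last two are required for all $t$ outside a null set that is independent of $w$.

The space $V(\Omega)$ is separable, so it has finite dimensional subspaces $V_1\subset V_2\subset\dots$ with dense union. Let $P_n$ be the space of polynomials on $\Omega$ of degree at most $n$, and put
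\[
Y_n=V_n\times P_n^3\times P_n,\qquad Y_\infty=\bigcup_{n\in\N}Y_n .
\]
The space $Y_\infty$ consists of bounded functions and is spanned by countably many of them. By Lemma~\ref{lem:poly} it is dense in $V(\Omega)\times W^{1,2}(\Omega;\R^3)\times\W$, and hence in $X$.

\begin{prop}\label{prop:galerkin}
For every initial value in $Y_n$ there are $z\in C^1([0,T];Y_n)$, $H\in C([0,T];P_n^3)$ and $\mu\in C([0,T];P_n)$ that satisfy \eqref{mixed} for all $w\in Y_n$, and \eqref{energy} with equality.
\end{prop}

\begin{proof}
Equip $Y_n$ with the $L^2$ scalar product. Equations \eqref{eq:H} and \eqref{eq:mu} define $H\in P_n^3$ and $\mu\in P_n$ as continuous functions of $z\in Y_n$. They say precisely that $(v,H,\mu)$ is the gradient at $z$ of the $C^1$ function $E|_{Y_n}$. Thus \eqref{eq:v}--\eqref{eq:phi} is an ordinary differential equation in $Y_n$ with continuous right hand side, and Peano's theorem gives a local solution. For any solution, the choice $w=(v,H,\mu)\in Y_n$ yields
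\[
\frac{d}{dt}E(z)=(\partial_tv,v)+(\partial_tM,H)+(\partial_t\phi,\mu)=-\nu\|\nabla v\|_2^2-\|H\|_2^2-\|\nabla\mu\|_2^2,
\]
because
\[
((v\cdot\nabla)v,v)=0,\qquad (H\nabla M,v)=((v\cdot\nabla)M,H),\qquad (\phi\nabla\mu,v)+(v\cdot\nabla\phi,\mu)=(v,\nabla(\phi\mu))=0 .
\]
By \eqref{coercive} the solution stays bounded in $Y_n$, so it can be continued to $[0,T]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Compactness of a sequence of approximate solutions}
We consider triples $(z,H,\mu)$ in the class
\begin{equation}\label{class}
z\in C_w([0,T];X),\quad v\in L^2(0,T;\WND),\quad H\in L^2(Q_T),\quad\mu\in L^2(0,T;\W).
\end{equation}
The exchange coefficient may vary along the sequence, subject to
\begin{equation}\label{xin}
\xi_n\in C^1(\R),\qquad c_1\leq\xi_n\leq c_2,\qquad\xi_n\to\xi\ \text{ locally uniformly}.
\end{equation}
We write $E_n$ for the energy formed with $\xi_n$. Subsequences are not relabeled.

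\begin{prop}\label{prop:compact}
Assume \eqref{xin}, and let $(z_n,H_n,\mu_n)$ be triples in the class \eqref{class} such that
\begin{itemize}
\item[(i)] with $\xi_n$ in place of $\xi$, the $n$-th triple satisfies \eqref{energy}, equations \eqref{eq:v}--\eqref{eq:H} for $w\in Y_n$, and \eqref{eq:H} for $w_2=M_n(t)$;
\item[(ii)] $z_n(0)\to z_0$ in $X$, and $\{\mu_n\}$ is bounded in $L^2(0,T;\W)$.
\end{itemize}
Then there is a triple $(z,H,\mu)$ in the class \eqref{class}, with $z(0)=z_0$, that satisfies \eqref{energy}, equations \eqref{eq:v}--\eqref{eq:phi} for $w\in Y_\infty$, and \eqref{eq:H} for $w_2\in\W$. Along a subsequence,
\begin{equation}\label{conv}
\phi_n\to\phi\ \text{ in }L^4(Q_T),\qquad e(M_n)\to e(M)\ \text{ in }L^1(Q_T),\qquad
\nabla\phi_n\wto\nabla\phi,\ \ \mu_n\wto\mu\ \text{ in }L^2(Q_T).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: weak convergence and the energy inequality.}
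Lemma~\ref{lem:energy} gives $E_n(z_n(0))\to E(z_0)$. By \eqref{energy} and \eqref{coercive}, all the states $z_n(t)$ lie in one closed ball $B\subset X$, and along a subsequence
\[
H_n\wto H\ \text{ in }L^2(Q_T),\qquad\mu_n\wto\mu\ \text{ in }L^2(0,T;\W).
\]
Fix $w\in Y_\infty$ and write $(z,w)=(v,w_1)+(M,w_2)+(\phi,w_3)$. As $w$ is bounded, \eqref{eq:v}--\eqref{eq:phi} show that for large $n$
\[
\Big|\frac{d}{dt}(z_n,w)\Big|\leq C(w)\big(1+\|\nabla v_n\|_2+\|H_n\|_2+\|\nabla\mu_n\|_2\big),
\]
and the right hand side is bounded in $L^2(0,T)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $(z_n,w)$ converges uniformly on $[0,T]$ for every $w\in Y_\infty$. The ball $B$ is weakly sequentially compact, and the functionals $(\cdot,w)$, $w\in Y_\infty$, separate its points. Hence a sequence in $B$ converges weakly as soon as these functionals converge along it. It follows that there is $z\in C_w([0,T];X)$ with
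\begin{equation}\label{pointwise}
z_n(t)\wto z(t)\ \text{ in }X\quad\text{for every }t\in[0,T].
\end{equation}
In particular $z(0)=z_0$. By dominated convergence $z_n\wto z$ in $L^2(0,T;X)$. Since $\{v_n\}$ is bounded in $L^2(0,T;\WND)$, it converges weakly to $v$ in that space too. Lemma~\ref{lem:energy} gives $E(z(t))\leq\liminf E_n(z_n(t))$ for every $t$. The dissipation is weakly lower semicontinuous, so the limit satisfies \eqref{energy}.

\smallskip
\emph{Step 2: strong convergence of $v_n$, $M_n$, $\phi_n$.}
By \eqref{pointwise} and the compact embeddings, for every $t$ the sequences $M_n(t)$ and $\phi_n(t)$ converge in $L^4(\Omega)$, and $v_n(t)$ converges in $W^{-1,2}(\Omega)$. Dominated convergence in $t$ gives $M_n\to M$ and $\phi_n\to\phi$ in $L^4(Q_T)$, and also
\[
\|v_n-v\|_{L^2(Q_T)}^2\leq\|v_n-v\|_{L^2(0,T;W^{-1,2}(\Omega))}\,\|v_n-v\|_{L^2(0,T;W^{1,2}_0(\Omega))}\to0 .
\]

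\smallskip
\emph{Step 3: strong convergence of $\nabla M_n$.}
By Step 2 and Lemma~\ref{lem:weight},
\[
\xi_n(\phi_n)\nabla M_n\wto\xi(\phi)\nabla M\ \text{ in }L^2(Q_T),\qquad
\xi_n(\phi_n)g(M_n)\to\xi(\phi)g(M)\ \text{ in }L^{4/3}(Q_T).
\]
So for a fixed polynomial $w_2$ each term of \eqref{eq:H} converges weakly in $L^1(0,T)$, and the limit satisfies \eqref{eq:H} for a.e.\ $t$. There are only countably many monomials, so one null set serves for all polynomials, and then by density for all $w_2\in\W$. Now take $w_2=M_n(t)$ in the $n$-th equation and $w_2=M(t)$ in the limit equation:
\begin{align*}
\int_{Q_T}\xi_n(\phi_n)|\nabla M_n|^2&=\int_{Q_T}\big(H_n-\xi_n(\phi_n)g(M_n)\big)\cdot M_n\\
&\longrightarrow\int_{Q_T}\big(H-\xi(\phi)g(M)\big)\cdot M=\int_{Q_T}\xi(\phi)|\nabla M|^2 .
\end{align*}
By \eqref{splitting} and $\xi_n\geq c_1$, we get $\nabla M_n\to\nabla M$ in $L^2(Q_T)$. This completes the proof of \eqref{conv}.

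\smallskip
\emph{Step 4: the evolution equations.}
The nonlinear terms in \eqref{eq:v}--\eqref{eq:phi} are
\[
H_n\nabla M_n,\qquad\phi_n\nabla\mu_n,\qquad(v_n\cdot\nabla)v_n,\qquad(v_n\cdot\nabla)M_n,\qquad v_n\cdot\nabla\phi_n .
\]
In each of them one factor converges strongly in $L^2(Q_T)$ and the other weakly. Since every $w\in Y_\infty$ is bounded, we can pass to the limit in the integrated equations, using \eqref{pointwise} on their left hand sides.
\end{proof}

\subsection{The equation for the chemical potential}\label{sec:mu}
We now construct a triple $(z,H,\mu)$ that has the properties of the limit in Proposition~\ref{prop:compact} and for which, in addition,
\begin{equation}\label{goal}
\xi'(\phi)e(M)\in L^1(Q_T)\quad\text{and}\quad\eqref{eq:mu}\text{ holds for all }w_3\in\W\cap L^\infty(\Omega).
\end{equation}
By Lemma~\ref{lem:poly} and the countability of the monomials, it is enough to check the integrability and, for each fixed polynomial $w_3$, the validity of \eqref{eq:mu} for a.e.\ $t$.

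\subsubsection{The case of bounded $\xi'$}\label{sec:bounded}
Let $(z_n,H_n,\mu_n)$ be given by Proposition~\ref{prop:galerkin}, with initial values $z_n(0)\in Y_n$ converging to $z_0$ in $X$. Their energies are uniformly bounded. Taking $w_3=1$ in \eqref{eq:mu} and using \eqref{coercive}, we find
\[
\Big|\int_\Omega\mu_n\Big|\leq\|f(\phi_n)\|_1+\sup_\R|\xi'|\;\|e(M_n)\|_1\leq C .
\]
By \eqref{energy} and Poincar\'e's inequality, $\{\mu_n\}$ is bounded in $L^2(0,T;\W)$. As $M_n(t)\in P_n^3$, Proposition~\ref{prop:compact} applies with $\xi_n=\xi$. By \eqref{conv} and Lemma~\ref{lem:weight},
\[
f(\phi_n)+\xi'(\phi_n)e(M_n)\to f(\phi)+\xi'(\phi)e(M)\quad\text{in }L^1(Q_T).
\]
Thus, for a polynomial $w_3$, each term of \eqref{eq:mu} converges weakly in $L^1(0,T)$, and \eqref{goal} follows.

\subsubsection{The case of $\xi'$ bounded only from above}\label{sec:onesided}
Put $\xi_n(s)=\xi(n\tanh(s/n))$. Then \eqref{xin} holds, each $\xi_n'$ is bounded, and $\xi_n'\to\xi'$ locally uniformly. Let $(z_n,H_n,\mu_n)$ now be the limit triple that Section~\ref{sec:bounded} provides for the coefficient $\xi_n$ and the initial value $z_0$. The energies are again uniformly bounded.

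For $R\in\N$ let $\theta_R(s)=\max\{1-|s|/R,0\}$. Given a polynomial $q$, we test \eqref{eq:mu} with $\theta_R(\phi_n(t))q\in\W\cap L^\infty(\Omega)$. Since $|\nabla\theta_R(\phi_n)|\leq|\nabla\phi_n|/R$, we obtain for a.e.\ $t$
\begin{equation}\label{cutoff}
\Big|\big(\mu_n-f(\phi_n)-\xi_n'(\phi_n)e(M_n),\,\theta_R(\phi_n)q\big)-\eta\big(\theta_R(\phi_n)\nabla\phi_n,\nabla q\big)\Big|\leq\frac{C\|q\|_\infty}{R},
\end{equation}
with $C$ independent of $n$, $t$ and $R$. For fixed $R$, the functions $\theta_R\xi_n'$ are uniformly bounded and converge uniformly to $\theta_R\xi'$.

We first bound the mean value $\overline\mu_n(t)$ of $\mu_n(t)$. Fix $R$ so large that $\int_\Omega\theta_R(\phi_n)\geq|\Omega|-\|\phi_n\|_1/R\geq|\Omega|/2$ for all $n$ and $t$. By \eqref{cutoff} with $q=1$, \eqref{coercive} and Poincar\'e's inequality,
\[
\frac{|\Omega|}{2}\,|\overline\mu_n|\leq\big|(\mu_n,\theta_R(\phi_n))\big|+\|\mu_n-\overline\mu_n\|_1\leq C\big(1+\|\nabla\mu_n\|_2\big).
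\]
So $\{\mu_n\}$ is bounded in $L^2(0,T;\W)$, and Proposition~\ref{prop:compact} provides a limit $(z,H,\mu)$.

Now let $R$ and $q$ be arbitrary. By \eqref{conv} and Lemma~\ref{lem:weight}, the expression inside the absolute value in \eqref{cutoff} converges weakly in $L^1(0,T)$ to the same expression without the index $n$. Hence \eqref{cutoff} holds a.e.\ for $\mu,\phi,M,\xi$ as well. With $q=1$ it gives
\begin{equation}\label{monotone}
\int_{Q_T}\theta_R(\phi)\big(c_3-\xi'(\phi)\big)e(M)\leq\int_{Q_T}\big(c_3\,e(M)+|\mu-f(\phi)|\big)+\frac{CT}{R}.
\end{equation}
The integrand on the left is nonnegative, and $\theta_R\uparrow1$ as $R\to\infty$. By monotone convergence $\xi'(\phi)e(M)\in L^1(Q_T)$. For a.e.\ $t$, dominated convergence now lets us send $R\to\infty$ in the limit form of \eqref{cutoff}. The result is \eqref{eq:mu} with $w_3=q$, which proves \eqref{goal}.

\subsection{Regularity in time and the weak formulations}\label{sec:weakform}
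Let $(z,H,\mu)$ be the triple from Section~\ref{sec:mu}. By \eqref{eq:H},
\[
\dvr(\xi(\phi)\nabla M)=\xi(\phi)g(M)-H\in L^2(Q_T),
\]
so $H$ is the field that appears in Definition~\ref{def:weak}. By \eqref{class} and H\"older's inequality,
\[
H\nabla M,\ \phi\nabla\mu,\ (v\cdot\nabla)v\in L^2(0,T;L^1(\Omega)),\qquad
(v\cdot\nabla)M,\ v\cdot\nabla\phi\in L^2(0,T;L^{3/2}(\Omega)).
\]
Since $V(\Omega)\subset L^\infty(\Omega)$ and $\W\subset L^3(\Omega)$, equations \eqref{eq:v}--\eqref{eq:phi} extend by density to all $w_1\in V(\Omega)$ and $w_2,w_3\in\W$. They then state that
\[
v\in W^{1,2}(0,T;V(\Omega)'),\qquad M\in W^{1,2}(0,T;L^{3/2}(\Omega)),\qquad\phi\in W^{1,2}(0,T;\W'),
\]
with time derivatives given by their right hand sides. The product rule for $(v,\psi_1)$, $(M,\psi_2)$ and $(\phi,\psi_3)$ yields the first three identities in \eqref{weakform}, once $(H,\psi_2)$ is rewritten by \eqref{eq:H}. For the fourth, take $w_3=\psi_3(t)$ in \eqref{goal} and integrate in time. Finally $\phi\in C([0,T];L^2(\Omega))$, because $\phi$ is weakly continuous in $\W$, which embeds compactly into $L^2(\Omega)$. Together with \eqref{class}, this gives \eqref{regularity}.

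\subsection{Attainment of the initial data and conclusion}
Let $t_n\to0+$. By \eqref{class} and \eqref{energy}, $z(t_n)\wto z_0$ in $X$ and $E(z(t_n))\leq E(z_0)$. Lemma~\ref{lem:energy} with $\xi_n=\xi$ shows that $v(t_n)$, $\nabla M(t_n)$ and $\nabla\phi(t_n)$ converge strongly in $L^2(\Omega)$. So do $M(t_n)$ and $\phi(t_n)$, by compact embedding. This is \eqref{initial}.

We have verified \eqref{regularity}, \eqref{weakform} and \eqref{initial}. The remaining assertions of Theorem~\ref{thm:main} are contained in Proposition~\ref{prop:compact} and \eqref{goal}, so the proof is complete.\qed

\section{Further comments}\label{sec:comments}

\subsection{The domain}
The regularity of $\partial\Omega$ enters only through the Sobolev embeddings, Poincar\'e's inequality and the extension of $W^{1,2}$ functions to $\R^d$. The Neumann conditions in \eqref{system} are natural boundary conditions of \eqref{mixed}, so the polynomials need not satisfy them.

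\subsection{The exchange coefficient}
The inequality $\xi'\leq c_3$ is used only to give a sign to the integrand in \eqref{monotone}. Theorem~\ref{thm:main} therefore also holds if it is replaced by $\xi'\geq-c_3$: one writes $c_3+\xi'(\phi)$ there instead of $c_3-\xi'(\phi)$.

\appendix
\section{}

The first lemma is applied with $D=\Omega$ or $D=Q_T$ and with weights $k_n=\beta_n(\phi_n)$. Here $\phi_n\to\phi$ in $L^4(D)$, and the $\beta_n$ are uniformly bounded continuous functions that converge locally uniformly to some $\beta$. Such weights converge to $\beta(\phi)$ in measure, since they converge a.e.\ along any subsequence along which $\phi_n$ does.

\begin{lem}\label{lem:weight}
Let $D$ have finite measure, and let $\{k_n\}$ be bounded in $L^\infty(D)$ with $k_n\to k$ in measure. If $G_n\to G$ in $L^p(D)$, $1\leq p<\infty$, then $k_nG_n\to kG$ in $L^p(D)$. If $G_n\wto G$ in $L^2(D)$, then $k_nG_n\wto kG$ in $L^2(D)$ and
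\begin{equation}\label{splitting}
\int_Dk_n|G_n|^2=\int_Dk|G|^2+\int_Dk_n|G_n-G|^2+o(1).
\end{equation}
\end{lem}

\begin{proof}
For fixed $F\in L^p(D)$, dominated convergence gives $k_nF\to kF$ in $L^p(D)$. Taking $F=G$ proves the strong convergence, and taking for $F$ a test function proves the weak convergence. For \eqref{splitting}, integrate the identity $k_n|G_n|^2=k_n|G|^2+k_n|G_n-G|^2+2k_nG\cdot(G_n-G)$ and use $k_nG\to kG$ in $L^2(D)$.
\end{proof}

The next lemma measures the energy lost in a weak limit.

\begin{lem}\label{lem:energy}
If \eqref{xin} holds and $z_n\wto z$ in $X$, then
\[
E_n(z_n)=E(z)+\frac12\int_\Omega\Big(|v_n-v|^2+\xi_n(\phi_n)|\nabla M_n-\nabla M|^2+\eta|\nabla\phi_n-\nabla\phi|^2\Big)+o(1).
\]
\end{lem}

\begin{proof}
By compact embedding $M_n\to M$ and $\phi_n\to\phi$ in $L^4(\Omega)$. So the two double-well terms of the energy converge, by the first part of Lemma~\ref{lem:weight}. Apply \eqref{splitting} to each of the other three terms.
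\end{proof}

The last lemma shows that polynomials suffice as test functions.

\begin{lem}\label{lem:poly}
Let $\Omega$ be a bounded Lipschitz domain. The polynomials are dense in $\W$. If $F\in L^1(\Omega)$ and $G\in L^2(\Omega;\R^d)$ satisfy $(F,u)=(G,\nabla u)$ for all polynomials $u$, then they do so for all $u\in\W\cap L^\infty(\Omega)$.
\end{lem}

\begin{proof}
By the Weierstrass theorem, every function in $C^\infty(\R^d)$ is a $C^1$ limit of polynomials on a closed cube containing $\Omega$. We may therefore replace the polynomials by $C^\infty(\R^d)$ in both assertions. Given $u\in\W$, extend it to an element of $W^{1,2}(\R^d)$ and mollify. The resulting smooth functions converge to $u$ in $\W$ and a.e.\ in $\Omega$, which proves the density. If $u$ is bounded, truncate the extension at $\pm\|u\|_\infty$ before mollifying. The approximations are then uniformly bounded, and the identity passes to the limit by dominated convergence.
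\end{proof}

\end{document}
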